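\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Ga{\Gamma}\def\ga{\gamma}\def\de{\delta}\def\al{\alpha}\def\be{\beta}
\def\ep{\varepsilon}\def\vp{\varphi}\def\ov{\overline}
\def\V{\mathcal{V}}\def\Q{\mathcal{Q}}\def\B{\mathcal{B}}\def\F{\mathbb{F}}
\def\la{\langle}\def\ra{\rangle}
\def\Sym{\mathrm{Sym}}\def\Aut{\mathrm{Aut}}\def\Sp{\mathrm{Sp}}
\def\AGL{\mathrm{AGL}}\def\PSL{\mathrm{PSL}}\def\PGL{\mathrm{PGL}}
\def\PSU{\mathrm{PSU}}\def\PG{\mathrm{PG}}
\def\PGaL{\mathrm{P\Gamma L}}\def\PGaU{\mathrm{P\Gamma U}}

\title[Neighbour-transitive codes]{Neighbour-transitive codes of minimum
distance at least two in Johnson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

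\begin{document}
\begin{abstract}
A code in the Johnson graph $J(v,k)$ is neighbour-transitive if its
codewords form one orbit of its automorphism group and their neighbours form
another. Liebler and Praeger began a classification of these codes for minimum
distance at least $3$ and groups of point permutations, leaving open the
symplectic groups. We settle the symplectic case, extend the classification
to minimum distance $2$, and allow automorphisms involving complementation.
Apart from two elementary families, every such code is a subcode of a code in
an explicit list, or a blow-up of such a subcode. The list includes two
examples excluded in error by earlier work: the hyperovals of $\PG(2,4)$ and
the Steiner system $S(3,9,513)$.
\end{abstract}
\maketitle

\section{Introduction}

The study of highly regular codes in Johnson graphs goes back to Delsarte's
thesis~\cite{Del}. Liebler and Praeger~\cite{LP} replaced Delsarte's complete
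regularity by a local symmetry condition, neighbour-transitivity. They
described the codes whose group is intransitive or imprimitive on points, and
for minimum distance at least $3$ they reduced the rest of the problem to
$2$-transitive groups. These groups were examined in \cite{LP}, by
Neunh\"offer and Praeger~\cite{NP}, and by Durante~\cite{Dur}, except for
$\Sp(2n,2)$ acting on quadratic forms. For that action, Bamberg, Devillers,
Ioppolo and Praeger~\cite{BDIP} found all examples in which a codeword
stabiliser lies in a geometric maximal subgroup.

Three restrictions remain in this body of work. The non-geometric subgroups
of $\Sp(2n,2)$ are not covered. Primitive codes of minimum distance $2$ are
treated only under the further hypothesis of strong incidence-transitivity.
Finally, when $v=2k$, automorphisms involving complementation are not allowed.
In this paper we remove all three restrictions.

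\subsection{Johnson graphs and their codes}
Let $\V$ be a set of $v$ points. The vertices of $J(v,k)$ are the $k$-subsets
of $\V$, and the distance between $\al$ and $\be$ is
$d(\al,\be)=|\al\setminus\be|$. Write $\ov\al=\V\setminus\al$. Passing to
complements, we assume throughout that $2\le k\le v/2$. The automorphism group
of $J(v,k)$ is $\Sym(\V)$ if $v>2k$ and $\Sym(\V)\times\la\tau\ra$ if $v=2k$,
where $\tau:\al\mapsto\ov\al$. For a subgroup $G$ we denote its projection to
$\Sym(\V)$ by $G^\V$.

A \emph{code} is a non-empty proper set $\Ga$ of vertices, and $\Aut(\Ga)$ is
its stabiliser in the full automorphism group. Its \emph{minimum distance} is
$\de(\Ga)$, taken to be infinite if $|\Ga|=1$. Its \emph{neighbours} are the
non-codewords adjacent to a codeword. For $G\le\Aut(\Ga)$, the code is
\emph{$G$-neighbour-transitive} if $G$ is transitive on codewords and on
neighbours; we omit $G$ when $G=\Aut(\Ga)$. It is \emph{$G$-strongly
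incidence-transitive} if $G\le\Sym(\V)$ is transitive on $\Ga$ and $G_\ga$ is
transitive on $\ga\times\ov\ga$ for $\ga\in\Ga$. This implies
neighbour-transitivity and $\de(\Ga)\ge2$ \cite[Lemma 2.1]{LP}.

The \emph{blow-up} $\Ga(a,\Ga_0)$ of a family $\Ga_0$ of sets is obtained by
replacing each point by $a$ points. Blow-ups of strongly incidence-transitive
codes are strongly incidence-transitive. For $a\ge2$, so are the blow-ups of
the family of all $k_0$-subsets of a set \cite[Lemma 4.6]{LP}; these are
Martin's \emph{groupwise complete designs}~\cite{Mar}.

\subsection{Results and questions}
Our main result makes no assumption on the group.

\begin{theorem}\label{main}
Let $\Ga$ be a neighbour-transitive code in $J(v,k)$ with $\de(\Ga)\ge2$,
where $2\le k\le v/2$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\Ga$ has only one codeword.
\item[(b)] $\Ga$ is a groupwise complete design.
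\item[(c)] $\Ga=\Ga(a,\Ga_0)$ with $a\ge1$ and $\Ga_0\subseteq\ga^X$, for some
$X$ and $\ga$ in Table~{\rm\ref{tbl}}. Moreover $\Ga_0$ is
neighbour-transitive under a group which projects onto a $2$-transitive
subgroup of $X$.
\end{enumerate}
Conversely, each code $\ga^X$ in Table~{\rm\ref{tbl}} is $X$-strongly
incidence-transitive.
\end{theorem}

\begin{table}
\footnotesize
\begin{tabular}{rllll}\hline
Line&$X$&Degree&$|\ga|$&$\ga$\\ \hline
1&$\AGL(n,p)$, $p$ prime&$p^n$&$p^s$&affine subspace\\
2&$\AGL(n,2)$&$2^n$&$2^{n-1}-2^{n-s-1}$&quadric, Example~\ref{ex-quad}\\
3&$\PGaL(2,q^2)$, $q\ge3$&$q^2+1$&$q+1$&Baer subline\\
4&$\PGaL(2,512)$&$513$&$9$&subline $\PG(1,8)$\\
5&$\PGaL(n,q)$, $n\ge3$&$\frac{q^n-1}{q-1}$&$\frac{q^s-1}{q-1}$&subspace\\
6&$\PGaL(3,4)$&$21$&$6$&hyperoval\\
7&$\PGaU(3,q)$, $q\ge3$&$q^3+1$&$q+1$&block of the unital\\
8&$\Sp(2n,2)$, $n\ge3$&$2^{n-1}(2^n\pm1)$&&Example~\ref{ex-sp}(a)\\
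9&$\Sp(2n,2)$, $n\ge3$&$2^{n-1}(2^n\pm1)$&&Example~\ref{ex-sp}(b)\\
10&$\Sp(8,2)$&$136$&$10$&Example~\ref{ex-sp}(c)\\
11&$M_{11}$; $M_{12}$&$11$; $12$&$5$; $6$&block of the Witt design\\
12&$M_{22}.2$&$22$&$6,7,8,10$&punctured Golay word\\
13&$M_{23}$&$23$&$7,8,11$&Golay word\\
14&$M_{24}$&$24$&$8,12$&Golay word\\
15&$M_{24}$&$24$&$12$&three tetrads of a sextet\\
16&$\mathrm{HS}$&$176$&$50,56$&\cite[Table 1]{NP}\\
17&$\mathrm{Co}_3$&$276$&$6,36,100,126$&\cite[Table 1]{NP}\\ \hline
\end{tabular}
\medskip
\caption{The codes $\ga^X$ of Theorem~\ref{main}. In each line $|\ga|$ is at
least $3$ and at most half the degree.}\label{tbl}
\end{table}

The reduction to $2$-transitive groups is the following strengthening of
\cite[Theorem 1.2(c)]{LP}.

\begin{theorem}\label{twotr}
If $\Ga$ is $G$-neighbour-transitive, $\de(\Ga)\ge2$ and $G^\V$ is primitive,
then $G^\V$ is $2$-transitive.
\end{theorem}

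The symplectic part of the classification solves \cite[Problem 2]{LP}, and
solves \cite[Problem 1]{LP} for minimum distance at least $2$.

\begin{theorem}\label{thm-sp}
Let $X=\Sp(2n,2)$, $n\ge3$, act on the quadratic forms of one type. The
$X$-neighbour-transitive codes with $\de(\Ga)\ge2$ are exactly those in Lines
$8$--$10$ of Table~{\rm\ref{tbl}}.
\end{theorem}

No list of maximal subgroups is needed for Theorem~\ref{thm-sp}. The key
observation is that, when $\de(\Ga)\ge3$, a codeword stabiliser contains all
transvections whose centres lie outside a single orbit. We also prove the
conjecture of \cite[Section 1]{BDIP} on the minimum distance in Line 9
(Proposition~\ref{mindist}).

As in \cite[Theorem 1.4]{LP}, the table records the largest code of each kind.
A subgroup of $X$ may have a smaller neighbour-transitive orbit, such as an
orbit of $56$ hyperovals under $\PSL(3,4)$, and we do not enumerate these
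subcodes. Our proofs use the classification of the finite $2$-transitive
groups. They involve no machine computation beyond that in \cite{NP}, which we
quote for the sporadic examples and for $\mathrm{HS}$ and $\mathrm{Co}_3$ with
$\de(\Ga)\ge3$. Codes which detect no errors are not treated.

\begin{problem}
Find the neighbour-transitive codes of minimum distance $1$ whose
automorphism group is primitive on points.
\end{problem}

\subsection{Remarks on the examples in Theorem~\ref{main}}
(a)\quad Lines 1, 3, 5 and 7 come from \cite{LP}, Lines 8 and 9 from
\cite{BDIP}, and Lines 11--17 from \cite{NP}. We believe that Line 10, and the
treatment of Line 2 by means of symmetric designs, appear in Ioppolo's
thesis~\cite{Iop}, together with partial results on the non-geometric
symplectic case. We have not been able to consult the thesis, and claim no
priority for these examples.

\medskip\noindent
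(b)\quad Lines 4 and 6 contradict the earlier classification. (We use the
numbering of the arXiv version of \cite{LP}.) The divisibility argument for
subfields in \cite[Proposition 7.2]{LP} overlooks $\F_8\subset\F_{512}$.
Hyperovals of $\PG(2,4)$ are rejected in \cite[Remark 7.5]{LP}, where their
stabiliser is taken to be $S_5$ instead of $S_6$. Also the characterisation of
affine subspaces used in \cite[Proposition 6.6]{LP} fails over $\F_2$, which
accounts for Line 2. We therefore treat all the infinite families afresh.

\section{Preliminaries}

\subsection{Notation and local properties}
From now on $\Ga$ is $G$-neighbour-transitive with $\de(\Ga)\ge2$. We fix a
codeword $\ga$ and a neighbour $\ga_1$, and put
\[
H=G_\ga,\qquad K=k(v-k).
\]
Let $c$ be the number of codewords adjacent to $\ga_1$, and $n_i$ the number
of codewords at distance $i$ from $\ga$. A \emph{cross pair} is a set
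$\{u,w\}$ with $u\in\ga$ and $w\in\ov\ga$. The cross pairs correspond,
$H$-equivariantly, to the vertices $\ga-u+w$ adjacent to $\ga$, all of which
are neighbours. As in \cite{CHMS}, we often use the fact that a $G$-invariant
function is constant on these vertices. A \emph{move} from a codeword removes
two points and adds two points so as to produce another codeword.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $c\le k$ and $c|H|=K|G_{\ga_1}|$. Also $c=1$ if and only if
$\de(\Ga)\ge3$, and then $H$ is transitive on cross pairs.
\item[(b)] For each cross pair $\{u,w\}$, exactly $c-1$ moves from $\ga$
remove $u$ and add $w$. Hence $n_2=(c-1)K/4$, each $u\in\ga$ is removed by
$(c-1)(v-k)/2$ moves, and each $w\in\ov\ga$ is added by $(c-1)k/2$ moves.
\item[(c)] If $c=k$ then $v-k$ is even.
\item[(d)] If $G\le A\le\Aut(J(v,k))$ and $A$ is not vertex-transitive, then
$\ga^A$ is $A$-neighbour-transitive with minimum distance at least $2$.
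\end{enumerate}
\end{lemma}

\begin{proof}
Each $(k-1)$-subset of $\ga_1$ lies in at most one codeword, so $c\le k$.
Counting adjacent codeword-neighbour pairs gives the equation in (a). If $c=1$,
an element mapping one vertex adjacent to $\ga$ to another must fix $\ga$. The
moves in (b) lead to the codewords other than $\ga$ adjacent to $\ga-u+w$.
If $c=k$, every $(k-1)$-subset of a neighbour lies in exactly one codeword, so
the moves removing two given points partition $\ov\ga$ into pairs. In (d), the
vertices adjacent to $\ga$ lie in one $A$-orbit, and this is not $\ga^A$ since
the graph is connected.
\end{proof}

For minimum distance $2$, the next lemma replaces transitivity on cross pairs.

\begin{lemma}\label{local}
Suppose that $G\le\Sym(\V)$. Then $H$ is transitive on $\ga$. If $\B$ is a
$G$-invariant family of $t$-subsets, where $t\le k$, then the number of
$Y\in\B$ with $\{u,w\}\subseteq Y\subseteq\ga+w$ is the same for all
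$u\in\ga$ and $w\in\ov\ga$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of a $G$-orbit on $(k-1)$-subsets.
The inclusion matrix of $(k-1)$-subsets against $k$-subsets has full row
rank~\cite{Got}, so $\chi(\al)=\sum_{\be\supset\al}h(\be)$ for some real
function $h$ on $k$-subsets. By averaging we may take $h$ to be $G$-invariant.
Then $\chi(\ga-u)=h(\ga)+(v-k)h(\ga_1)$ for all $u\in\ga$. So the sets $\ga-u$
lie in one $G$-orbit. Each lies in no codeword but $\ga$, so they form an
$H$-orbit.

Let $F(\al)$ be the number of members of $\B$ contained in $\al$. The number
in question is
\begin{equation}\label{eq-F}
F(\ga+w)-F(\ga)-F(\ga-u+w)+F(\ga-u).
\end{equation}
The last three terms are constant, and so is the first, because
$(k+1-t)F(\ga+w)=F(\ga)+kF(\ga_1)$.
\end{proof}

\subsection{Bounds for minimum distance $2$}

\begin{lemma}\label{count}
Suppose that $c\ge2$ and that $G\cap\Sym(\V)$ is $2$-transitive.
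\begin{enumerate}
\item[(a)] $(i+2)^2n_{i+2}\ge(K-2iv+3i^2)n_i$ for all $i$.
\item[(b)] $\sum_in_i(K-iv)^2=|\Ga|K^2/(v-1)$, and
\[
|G|\ge\frac{(c-1)(v-1)}{4c}\sum_i\frac{n_i}{n_2}(K-iv)^2.
\]
\item[(c)] Suppose that $G\le\Sym(\V)$ is $t$-transitive, that the stabiliser
of $t$ points has order $s$, and that $k\ge t+2$. Then $(v-k)^2$ is less than
\[
\frac{4cs}{c-1}\cdot\frac{(k-1)^2}{(k-2)(k-3)}\quad(t=2),\qquad
\frac{4cs}{c-1}\cdot\frac{(k-1)^2(k-2)}{(k-3)(k-4)}\quad(t=3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a)\quad Let $\be\in\Ga$ with $d(\ga,\be)=i$. A move from $\be$ removing $a$
points of $\be\setminus\ga$ and adding $b$ points of $\ga\setminus\be$ ends at
distance $i+2-a-b$ from $\ga$. By Lemma~\ref{basic}(b), the averages of $a$,
$b$ and $ab$ over the $n_2$ moves are $2i/k$, $2i/(v-k)$ and $4i^2/K$. For
$a,b\in\{0,1,2\}$, the quantity $1-a-b+3ab/4$ is positive only when $a=b=0$.
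So the proportion of moves which increase the distance by $2$ is at least
$(K-2iv+3i^2)/K$. The proportion which decrease it by $2$ is at most $i^2/K$,
as these have $ab=4$. Now count in two ways the moves between distances $i$
and $i+2$.

(b)\quad As $\Ga$ is a $2$-design, $d(\ga,\be)$ has the same mean $K/v$ and
variance $K^2/(v^2(v-1))$ for $\be\in\Ga$ as for an arbitrary $k$-subset $\be$.
This is the identity. The inequality follows from $|G|=|H||\Ga|$,
$|H|\ge K/c$ and $n_2=(c-1)K/4$.

(c)\quad Each $t$-subset lies in $\lambda=s\,t!\binom kt/|H|$ codewords, and
$\lambda\binom kt=\sum_in_i\binom{k-i}t>n_2\binom{k-2}t$. Now use
$n_2|H|\ge(c-1)K^2/(4c)$.
\end{proof}

\subsection{Binary quadratic forms}\label{forms}
We recall some facts from \cite[Section 3]{BDIP}. Let $B$ be a symplectic form
on $V=\F_2^{2n}$. The set $\Q$ of quadratic forms polarising to $B$ is an
affine space over $V$, where $\vp+a$ means $\vp+B(\cdot,a)$. The orbits of
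$\Sp(V)$ on $\Q$ are the sets $\Q^\ep$ of forms of type $\ep=\pm1$, of size
$2^{n-1}(2^n+\ep)$. The forms $\vp$ and $\vp+a$ have the same type if and only
if $\vp(a)=0$. The stabiliser $\mathrm O(\vp)$ acts on $\Q$ as it does on $V$,
so it is transitive on the other forms of the same type as $\vp$, and on the
forms of the opposite type. The transvection $t_a:x\mapsto x+B(x,a)a$, with
centre $a\ne0$, satisfies
\begin{equation}\label{eq-t}
\vp^{t_a}=\vp+a\ \text{ if }\vp(a)=0,\qquad
\vp^{t_a}=\vp\ \text{ if }\vp(a)=1.
\end{equation}

\section{The intransitive and imprimitive codes}

For $G\le\Sym(\V)$ these codes are described in \cite[Theorem 1.1]{LP}. The
arguments below allow for complementation.

\begin{proposition}\label{intrans}
If $G^\V$ is intransitive, then either $\Ga\subseteq\{\ga,\ov\ga\}$, or
$G\not\le\Sym(\V)$ and $G^\V$ fixes a point.
\end{proposition}

\begin{proof}
Let $U$ be an orbit. We may assume that $U\ne\ga,\ov\ga$. The function
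$m(\be)=|\be\cap U|-|\ov\be\cap U|$ is preserved by $G\cap\Sym(\V)$ and negated
by the other elements of $G$. On the vertices adjacent to $\ga$ it takes the
value $m(\ga)$ and at least one of the values $m(\ga)\pm2$. Since $|m|$ is
constant there, only one of the latter occurs, $m(\ga)=\pm1$, and
$G\not\le\Sym(\V)$. So $v=2k$, and one of $\ga,\ov\ga$ is disjoint from one of
$U,\ov U$. As $m(\ga)$ also equals $|\ov\ga\cap\ov U|-|\ga\cap\ov U|$, either
$U$ or $\ov U$ is a singleton.
\end{proof}

A \emph{module} of a graph on $\V$ is a set $M$ such that each point outside
$M$ is adjacent to all or none of $M$.

\begin{lemma}\label{module}
For each $G^\V$-invariant graph on $\V$, either $\ga$ or $\ov\ga$ is a module.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix and $e(\be)$ the number of edges between $\be$
and $\ov\be$. For a point $x$, let $h(x)$ be the number of edges on $x$ which
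are not cross pairs, minus the number which are. Then
$e(\ga-u+w)=e(\ga)+h(u)+h(w)+2A_{uw}$, and this is constant since $e$ is
$G$-invariant. If $h$ were non-constant on both $\ga$ and $\ov\ga$, then
$A_{uw}$ would take three values. So $A_{uw}$ depends only on $u$ or only on
$w$.
\end{proof}

\begin{proposition}\label{imprim}
Suppose that $G^\V$ is transitive and imprimitive, and let $\Pi$ be a system
of maximal blocks, of size $a$. Then $\Ga=\Ga(a,\Ga_0)$ for a family $\Ga_0$
of subsets of $\Pi$. Either Theorem~{\rm\ref{main}(a)} or {\rm(b)} holds, or
$k/a\ge2$, $\de(\Ga_0)\ge2$, and $\Ga_0$ is neighbour-transitive under the
group induced by $G$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{module} to the graph whose components are complete graphs on
the blocks. Either $\ga$ is a union of blocks, or $\ga$ is properly contained
in a block. In the second case $k<v/2$, and some but not all neighbours lie
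in a block, which is impossible. So $\Ga=\Ga(a,\Ga_0)$.

A neighbour of $\Ga$ meets exactly two blocks properly. Adjoining either of
these to the set of blocks it contains gives the two ends of an edge of
$J(v/a,k/a)$. This defines a $G$-equivariant map from the neighbours onto the
edges having an end in $\Ga_0$, so $G$ is transitive on these edges. If one of
them has both ends in $\Ga_0$ then all do, and (b) holds by connectivity.
Otherwise $\de(\Ga_0)\ge2$ and $\Ga_0$ is neighbour-transitive; if also $k=a$,
then $|\Ga_0|=1$.
\end{proof}

\section{Primitive codes}

\subsection{Proof of Theorem~\ref{twotr}}
Suppose that $G^\V$ is not $2$-homogeneous. Then it preserves a graph which is
neither empty nor complete, and by primitivity this graph and its complement
are connected. We recall Gallai's observation that the maximal proper modules
of such a graph partition $\V$. Indeed, if two of them, $M$ and $M'$, were to
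meet, then $M\cup M'$ would be a module and so equal $\V$; all or none of the
pairs between $M$ and $\ov M$ would then be edges. By Lemma~\ref{module} this
partition is non-trivial, contrary to primitivity.

So $G^\V$ is $2$-homogeneous, and it suffices to show that its order is even.
This is clear if $v$ is even. If $v$ is odd, then $K$ is even, and $c$ is odd by
Lemma~\ref{basic}(b). Hence $|H|$ is even by Lemma~\ref{basic}(a).\qed

\subsection{Organising the $2$-transitive cases}\label{org}
Until Section~\ref{sec-end} we assume that $G^\V$ is $2$-transitive. Then
$k\ge3$ and $G^\V$ does not contain $A_v$. By the classification of
$2$-transitive groups \cite[Section 7.7]{DM}, $G^\V\le X$, where $X$ is one of
\begin{itemize}
\item $\AGL(n,p)$, with $G^\V$ containing the translations;
\item $\PGaL(n,q)$, with $G^\V\ge\PSL(2,q)$ if $n=2$;
\item the automorphism group of a Suzuki, Ree or unitary group contained in
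$G^\V$, with $v\ge65$;
\item $\Sp(2n,2)$ on $\V=\Q^\ep$, with $n\ge3$;
\item $M_v$ for $v=11,12,23,24$, or $M_{22}.2$, $\mathrm{HS}$ or
$\mathrm{Co}_3$.
\end{itemize}
Here the groups of degree $28$ with socle $\PSU(3,3)$ or $\PSL(2,8)$ are
placed in $\Sp(6,2)$. Similarly $A_7$ of degree $15$, $\PSL(2,11)$ of degree
$11$ and $M_{11}$ of degree $12$ are placed in $\PGaL(4,2)$, $M_{11}$ and
$M_{12}$. We always write $q=p^f$ with $p$ prime.

If $3=k<v/2$, then $\Ga$ is a Steiner triple system. So $v$ is odd, and the
stabiliser of two points fixes a third. It follows that $k\ge4$ if
$X=\AGL(n,2)$, or if $k<v/2$ and $X$ is $\PGaL(2,q)$ or of Suzuki, Ree or
unitary type.

\subsection{The case $v=2k$}

\begin{proposition}\label{half}
Suppose that $v=2k$ and that $X$ is neither affine nor of Mathieu type. Then
$X=\Sp(2n,2)$ and $\de(\Ga)\ge3$.
\end{proposition}

\begin{proof}
If $v<20$, then $X=\PGaL(2,q)$ with $q\in\{5,7,9,11,13,17\}$, of order
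$4fk(2k-1)(k-1)$. For $q=5,9,13,17$, the number $k$ is odd and
Lemma~\ref{basic}(a) forces $c=k$, contrary to Lemma~\ref{basic}(c). In all
other cases $\binom vk$ does not divide $2|X|$ (it exceeds $2|X|$ when
$v\ge20$). By Lemma~\ref{basic}(d) we may therefore assume that
$G=X\times\la\tau\ra$, so that $n_i=n_{k-i}$.

\smallskip\noindent\emph{Case: $v=8$ or $12$.}\quad
If $v=8$, then $|\Ga|\le\binom83/4=14$, so $X_\ga$ induces $S_4$ on $\ga$.
Cross-ratios show that this is possible only in characteristic $3$. If $v=12$,
then $c\in\{3,6\}$ by Lemma~\ref{basic}(a), and the identity in
Lemma~\ref{count}(b) gives $|\Ga|=22c$. So $|X_\ga|$ is $10$, $20$ or $40$. Its
normal subgroup of order $5$ fixes one point in each of $\ga$ and $\ov\ga$.
Then $X_\ga$ fixes these two points and is semiregular on the other five
points of $\ga$, which is absurd.

\smallskip\noindent\emph{Case: $X=\Sp(6,2)$ and $v=28$.}\quad
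Since $49\nmid|G|$, both $c$ and $|H|$ are divisible by $7$. The sum
$\sigma(\be)$ of the forms in a $14$-subset $\be$ is a linear form, and an
element of order $7$ fixes no non-zero linear form. So $\sigma$ vanishes on
codewords, and a codeword adjacent to $\ga_1$ is obtained by exchanging two
forms with sum $\sigma(\ga_1)$. There are only $\binom{28}2/63=6$ such pairs,
contrary to $c\ge7$.

\smallskip
From now on $v\ge20$. If $X$ is not symplectic then $k^2\nmid|G|$. For
$\PGL(2,p)$ this holds because $k\nmid8$. Otherwise there is a prime dividing
$k$ but not $|G|/k$: take $11$ for $\mathrm{HS}$, $23$ for $\mathrm{Co}_3$, and
a primitive prime divisor of $p^{nf}-1$ (linear case) or $p^{6f}-1$ (Ree and
unitary cases), which exists by Zsigmondy's theorem as $p$ is odd. So $c=1$ is
possible only for symplectic $X$, and it remains to exclude $c\ge2$. In that
case Lemma~\ref{count} gives $(i+2)^2n_{i+2}\ge(k-i)(k-3i)n_i$ and
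\begin{equation}\label{eq-half}
|X|\ge\frac{c-1}{4c}\,k^2(2k-1)\sum_{i<k/2}\frac{n_i}{n_2}(k-2i)^2.
\end{equation}

\noindent\emph{Case: $X=\PGaL(2,q)$.}\quad
The term $i=2$ gives $(q-7)^2<128f$, which is false for odd $q\ge19$.

\smallskip\noindent\emph{Case: $v=36$ or $40$.}\quad
If $v=36$, then $n_4\ge12n_2$, so $|X|\ge1701000$, whereas
$|\Sp(6,2)|=1451520$. If $v=40$, then $|X|=|\PGL(4,3)|=12130560$ is not
divisible by $25$, so $c\ge5$. Also $n_4\ge63n_2/4$ and $n_6\ge56n_2$, so
\eqref{eq-half} gives $|X|\ge18258240$, a contradiction.

\smallskip\noindent\emph{The remaining cases.}\quad
Here $k\ge60$. Put $j=\lfloor k/10\rfloor$. For $1\le i<j$ we have
$n_{2i+2}\ge8j^2n_{2i}/(i+1)^2$, so
$n_{2j}/n_2\ge8^{j-1}(j^{j-1}/j!)^2\ge16^{j-1}$. The term $i=2j$ of
\eqref{eq-half} now gives
\[
|X|\ge16^{j-1}k^5/12>10^{13}.
\]
If $k\le138$, then $v\in\{120,126,136,156,176,276\}$ and $|X|<10^{12}$. If
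$k>138$, then $16^{j-1}k^5/12>v^{1+\log_2v}$, and the latter exceeds the order
of each group under consideration (see \cite{Maroti}).
\end{proof}

\section{Affine groups}

Here $\V=\F_p^n$ and $X=\AGL(n,p)$.

\begin{example}\label{ex-quad}
Let $p=2$, let $R$ be a subspace of codimension $2s\ge4$, and let $\vp$ be a
non-degenerate quadratic form on $\V/R$. Let $\ga$ be the smaller of the two
sets $\{x:\vp(x+R)=0\}$ and $\{x:\vp(x+R)=1\}$, or a translate of it.

The map $a\mapsto\vp+a$ identifies the images of these two sets in $\V/R$ with
$\Q^+$ and $\Q^-$, in some order, and $\Sp(2s,2)$ is transitive on
$\Q^+\times\Q^-$. Further, $X_\ga$ contains $x\mapsto x+\theta(x+R)$ for every
affine map $\theta:\V/R\to R$, and $\theta$ can be prescribed at any two
points. So $X_\ga$ is transitive on $\ga\times\ov\ga$.
\end{example}

\begin{proposition}\label{aff}
If $X=\AGL(n,p)$, then $\ga$ is an affine subspace or is as in
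Example~{\rm\ref{ex-quad}}.
\end{proposition}

\begin{proof}
Suppose that $\ga$ is neither. Let $R=\{a:\ga+a=\ga\}$. The vectors outside
$R$ are exactly the differences $w-u$ with $u\in\ga$ and $w\in\ov\ga$, and the
image $\ga/R$ of $\ga$ in $\V/R$ has at least two points. We first show that
$k<v/2$ and $\de(\Ga)\ge3$.

Let $p$ be odd. If $n=1$, then $|H|\ge K/c\ge v-k>p/2$, so $H$ is the full
stabiliser in $X$ of a point, which is impossible. So $n\ge2$. By
Lemma~\ref{local} for collinear triples, there is an $x$ such that each line
meets each codeword in $0$, $x$ or $p$ points. As neither $\ga$ nor $\ov\ga$
is a subspace, $2\le x\le p-2$. If two codewords were at distance $2$, a line
through exactly one point of their symmetric difference would meet them in
consecutive numbers of points. Hence $\de(\Ga)\ge3$.

Let $p=2$, and let $\B$ be the set of affine planes. The second assertion of
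Lemma~\ref{local} holds for $\B$ even if $G\not\le\Sym(\V)$. Indeed $\B$ is a
$3$-design, so by inclusion-exclusion $F(\ov\al)-F(\al)$ depends only on
$|\al|$, and vanishes if $|\al|=v/2$. Thus $F$ is $G$-invariant on vertices.
When $v=2k$ it follows as before that $F(\ga+w)$ and $F(\ov\ga+u)$ are
constant, and hence so are $F(\ga-u)$ and \eqref{eq-F}.

This says that $|\ga\cap(\ga+a)|$ is constant for $a\notin R$, so $\ga/R$ is a
non-trivial difference set in $\V/R$. By Mann's theorem~\cite{Mann},
$|\V/R|=4^s$ and $|\ga/R|=2^{2s-1}-2^{s-1}$ for some $s\ge2$, so $k<v/2$ and
the characteristic function of $\ga/R$ is bent. Bent functions in four
variables are quadratic~\cite{Rot}, so $s\ge3$. The sum $\chi(\ga)$ over $\ga$
of a non-trivial character $\chi$ of $\V$ is $\pm2^{s-1}|R|$ if $\chi$ is
trivial on $R$, and $0$ otherwise. Hence, whether or not $R=0$, we have
$\chi(\ga)\equiv\chi(\ga')\pmod8$ for all $\ga'\in\Ga$. If $d(\ga,\ga')=2$,
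then $|\chi(\ga)-\chi(\ga')|\le4$, so $\chi(\ga)=\chi(\ga')$ for all $\chi$,
which is absurd. Again $\de(\Ga)\ge3$.

Thus, for every $p$, the group $H$ is transitive on $\ga\times\ov\ga$, and its
linear part is transitive on the non-zero vectors of $\V/R$. So the translates
of $\ga/R$ form a symmetric design with a $2$-transitive group $A$ of affine
type. By Kantor~\cite{Kan}, a non-trivial $2$-transitive symmetric design is,
up to complementation, a projective space, a design on $11$ or $176$ points, or
the design of translates of a quadric in $\F_2^{2s}$, with full group
$2^{2s}{:}\Sp(2s,2)$. The $2$-transitive groups of the first three kinds of
design are almost simple (see \cite{CK} for projective spaces). In the last
case $A$ meets the normal subgroup $2^{2s}$ non-trivially, since an
irreducible subgroup of $\Sp(2s,2)$ has no non-trivial normal $2$-subgroup. So
the two translation groups coincide and $\ga/R$ is a quadric, a contradiction.
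\end{proof}

\section{Linear groups}

Here $X=\PGaL(n,q)$, and $k<v/2$ by Proposition~\ref{half}.

\subsection{The projective line}

\begin{example}\label{ex-512}
Let $\V=\F_{512}\cup\{\infty\}$ and $\ga=\F_8\cup\{\infty\}$, so that $\ga^X$
is a Steiner system $S(3,9,513)$, of minimum distance $7$. The group $X_\ga$
contains $\PGL(2,8)$ and the map $\sigma:x\mapsto x^2$, of order $9$. The
orbits of $\AGL(1,8)$ on $\ov\ga$ correspond to the nine $1$-dimensional
$\F_8$-subspaces of $\F_{512}/\F_8$. On this quotient $\sigma^3$ is linear with
minimal polynomial $t^2+t+1$, which is irreducible over $\F_8$. So $\sigma^3$
fixes none of the nine orbits, and $\sigma$ permutes them cyclically. Hence
$X_{\ga,\infty}$ is transitive on $\ov\ga$, and $X_\ga$ on $\ga\times\ov\ga$.
\end{example}

By Dickson's theorem~\cite{Dic}, a subgroup of $\PGL(2,q)$ has a non-trivial
normal $p$-subgroup (and then fixes a unique point), or is cyclic, dihedral,
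$A_4$, $S_4$, $A_5$, or a subfield subgroup $\PSL(2,q_0)$ or $\PGL(2,q_0)$.

\begin{lemma}\label{subline}
Let $\al\subset\PG(1,q)$ with $5\le|\al|\le q/2$, and let $L\le\PGaL(2,q)$ be
transitive on $\al\times\ov\al$. Then $\al$ is a subline $\PG(1,q_0)$, where
$q=q_0^2$ or $(q_0,q)=(8,512)$.
\end{lemma}

\begin{proof}
Let $L_0=L\cap\PGL(2,q)$, and let $m$ be the order of the stabiliser in $L_0$
of a point of $\al$. Then $m\ge|\ov\al|/f$. So $m\ge3$, and $m\ge7$ if
$p\ge5$ or $q\ge81$. As $L$ fixes no point or pair of points, $L_0$ has no
non-trivial normal $p$-subgroup and is not cyclic or dihedral. If it were
$A_4$, $S_4$ or $A_5$ but not a subfield subgroup, we would have $m\le6$ with
$p\ge5$ or $q\ge81$. So $L_0$ is a subfield subgroup, with $q_0=p^e\ge3$ and
$q=q_0^b$, $b\ge2$.

The fixed points of the elements of order $p$ in $L_0$ form an $L$-invariant
subline, which must be $\al$. Then $(q_0+1)(q-q_0)$ divides $fq_0(q_0^2-1)$,
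that is, $1+q_0+\dots+q_0^{b-2}$ divides $be$. If $b\ge4$, then
$q_0^{b-2}>be$. If $b=3$, then $p^e+1$ divides $3e$, so $q_0=8$.
\end{proof}

\begin{proposition}\label{line}
If $X=\PGaL(2,q)$, then $\ga$ is as in Line $3$ or $4$ of
Table~{\rm\ref{tbl}}.
\end{proposition}

\begin{proof}
We have $4\le k\le q/2$. We may assume that $G\ge\PGL(2,q)$. This is automatic
for even $q$. For odd $q$ it follows from Lemma~\ref{basic}(d), because $X$
preserves the set of harmonic quadruples, and so is not $k$-homogeneous
\cite[Theorem 9.4A]{DM}.

If $k=4$, each triple lies in a unique codeword, whose fourth point is fixed
by the stabiliser of the triple. So $p=3$ and $\ga$ is a subline $\PG(1,3)$.
All other $4$-subsets are neighbours, so their $q-3$ cross-ratios form one
orbit of a group of order $6f$. Hence $q=9$, as in Line 3.

Now let $k\ge5$. By Lemma~\ref{subline} we may assume that $c\ge2$. If $k\ge9$,
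then $q\ge19$ and $K\ge9(q-8)$. Lemma~\ref{count}(a) and the terms $i=2,4$ of
Lemma~\ref{count}(b) give
\[
8fq^2>(7q-74)^2+(5q-76)^3/16,
\]
which fails for every prime power $q\ge19$. So $5\le k\le8$. For $k=5,6,7,8$,
Lemma~\ref{count}(c) with $t=3$ shows that $(q+1-k)^2/f$ is less than $192$,
$134$, $120$, $118$ respectively. Also $k$ divides $|X|$, by
Lemma~\ref{local}. This leaves
\[
(q,k)=(11,5),\ (16,5),\ (32,5),\ (13,6),\ (16,6),\ (16,8),\ (17,8).
\]
For $u\in\ga$, Lemma~\ref{basic}(a) shows that $v-k$ divides $c|H_u|$, where
$c\le k$ and $|H_u|$ divides $fq(q-1)$. This excludes $(32,5)$ and $(16,6)$.
For $(17,8)$ it gives $c=5$, contrary to Lemma~\ref{count}(c).

\smallskip\noindent\emph{Case: $q=16$.}\quad
If $k=5$, then $\ga$ is an orbit of an element of order $5$, so it is an image
of the Baer subline $\{x:x^5=1\}$. If $k=8$, then $3$ divides $|H_u|$. The
group $H_0=H\cap\PGL(2,16)$ is semiregular on ordered triples from $\ga$, so
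its order divides $\gcd(336,4080)=48$. By Dickson's theorem it has a normal
subgroup of order $3$ or a non-trivial normal $2$-subgroup. Both fixed points
of an element of order $3$ of $H_0$ lie in $\ga$. Hence $H$ fixes a point or
a pair in $\ga$, contrary to Lemma~\ref{local}.

\smallskip\noindent\emph{Case: $q=11$ or $13$.}\quad
Let $\B$ be an orbit on $4$-subsets, with each triple in $\lambda$ members, and
let $r$ be the number of members inside $\ga$ which contain $u$. Counting the
members on the triples of $\ga$ through $u$, and using Lemma~\ref{local}, we get
\[
\lambda\tbinom{k-1}2=3r+(v-k)a
\]
for some integer $a\ge0$. For $q=11$, harmonic quadruples give $18=3r+7a$ with
$r\le4$, which is impossible.

For $q=13$, take the $182$ quadruples with cross-ratio $4$ or $10$. Then
$20=3r+8a$, so $r=4$ and $\ga$ contains six members of $\B$. Each member lies
in at most five codewords, so $6|\Ga|\le910$ and $|H_u|\ge3$. Since $H_u$ is
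semiregular on ordered pairs from $\ga-u$, its order divides
$\gcd(20,156)=4$. So $|H_u|=4$, and we may take $u=\infty$ and
$\ga=\{\infty,0,\pm1,\pm5\}$. The quadruples in $\ga$ through $\infty$ have
cross-ratio equivalent to $-1$ or $5$, so $r=0$, a contradiction.
\end{proof}

\subsection{Higher dimensions}

\begin{example}\label{ex-hyp}
Let $\ga$ be a hyperoval in $\PG(2,4)$. Its stabiliser in $\PGaL(3,4)$ is
$S_6$. Each point of $\ov\ga$ lies on three secants, and this identifies
$\ov\ga$ with the $15$ partitions of $\ga$ into three pairs. The subgroup $S_5$
fixing a point of $\ga$ is transitive on these partitions. So the $168$
hyperovals form a strongly incidence-transitive code.
\end{example}

\begin{proposition}\label{lin}
If $X=\PGaL(n,q)$ with $n\ge3$, then $\ga$ is a subspace or a hyperoval of
$\PG(2,4)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{local}, the lines meeting both $\ga$ and $\ov\ga$ meet $\ga$ in a
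constant number of points. Durante~\cite{Dur} shows that a set with this
property is, up to complementation, a subspace or a maximal arc in $\PG(2,q)$
with $q$ even. So suppose that $\al\in\{\ga,\ov\ga\}$ is a maximal arc of
degree $x$, where $x$ divides $q=2^f$ and $2\le x\le q/2$. Every line meets
$\al$ in $0$ or $x$ points, so $\de(\Ga)\ge3$ by the argument used for odd $p$
in Proposition~\ref{aff}. Hence the stabiliser in $H$ of a secant line is
transitive on the cross pairs in that line. By Lemma~\ref{subline}, $x\le4$. If
$x=4$, then $q-3$ divides the order $fq(q-1)$ of a point stabiliser in
$\PGaL(2,q)$, and hence divides $2f$. This is false for $q\ge8$.

So $\al=\ga$ is a hyperoval, and $q+2$ divides $|X|=fq^3(q^2-1)(q^3-1)$.
Therefore $2^{f-1}+1$ divides $27f$, and $q=4$ or $16$. If $q=16$, then $17$
divides $K$ and hence $|H|$. The orbits of an element of order $17$ are a
point, a line and $15$ conics, so $\ga$ contains a conic. Since $H$ is
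transitive on $\ga$, there are then two conics with $16$ common points, which
is absurd.
\end{proof}

\section{Suzuki, Ree and unitary groups}

For $\de(\Ga)\ge3$ the next result agrees with \cite[Theorem 1.3]{LP}, and
that part of the proof follows the same method.

\begin{proposition}\label{rank1}
If $X$ is of Suzuki, Ree or unitary type with $v\ge65$, then $\ga$ is as in
Line $7$ of Table~{\rm\ref{tbl}}.
\end{proposition}

\begin{proof}
We have $4\le k<v/2$, and the stabiliser of two points has order less than
$v$. If $c\ge2$, then Lemma~\ref{count}(c) with $t=2$ gives $(v-8)^2<36v$ for
$k\le8$, and $v^2/4<13v$ for $k\ge9$. Both are false. So $H$ is transitive on
$\ga\times\ov\ga$, and $|H|\ge K\ge4(v-4)$.

Let $T$ be the socle of $X$, and $M$ a maximal subgroup of $HT$ containing $H$.
Then $M$ does not contain $T$ and is not parabolic. We use the lists in
\cite{Suz}, \cite{Kle} and \cite[Tables 8.5 and 8.6]{BHR}. The stabiliser of
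a non-isotropic point in the unitary case preserves a block of the unital, and
gives Line 7. The other possibilities are as follows.

(i)\quad $M$ is an involution centraliser in the Ree case, or of type
$\mathrm{SO}(3,q)$ with $q$ odd in the unitary case. It preserves a set of
$q+1$ points, so $K=(q+1)(q^3-q)>2f(q^3-q)\ge|M|$.

(ii)\quad $M$ stabilises a self-polar triangle in the unitary case. The sides
carry $3(q+1)$ points of $\V$, so $K=3(q+1)^3(q-2)>12f(q+1)^2\ge|M|$.

(iii)\quad $M$ is another torus normaliser, or a subfield subgroup. In the
Suzuki, Ree and unitary cases respectively, the former have order at most
$4f(q+\sqrt{2q}+1)$, $6f(q+\sqrt{3q}+1)$ and $6f(q^2-q+1)$, and the latter at
most $fq^{5/3}$, $fq^{7/3}$ and $2fq^{8/3}$. As $f<1.6\,q^{1/3}$, each bound is
less than $4(v-4)$.

(iv)\quad $T=\PSU(3,q)$ with $q$ prime, and either $q\ge7$ and $|M|\le720$, or
$q=5$ and $|M|\le432$. Again $|M|<4(v-4)$.

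(v)\quad $T=\PSU(3,5)$ and $M$ embeds in $S_7$ or $\Aut(A_6)$. For $u\in\ga$,
the order of $H_u$ exceeds $63$ and divides $\gcd(|X_u|,10080)=240$. So $H_u$
has a normal subgroup of order $5$. But the normaliser in $M$ of such a
subgroup has order at most $40$.

Each of these is a contradiction.
\end{proof}

\section{Symplectic groups}

We use the notation of Subsection~\ref{forms}, with $X=\Sp(V)$, $\V=\Q^\ep$ and
$n\ge3$.

\subsection{The examples}

\begin{example}\label{ex-sp}
In each case let $\ga$ be a smallest part of the given partition of $\V$.

(a)\quad For a non-zero totally isotropic subspace $U$, with $\dim U<n$ if
$\ep=-1$, separate the forms vanishing on $U$ from the others.

(b)\quad For a non-degenerate subspace $U\ne0,V$, separate the forms according
to the type of their restriction to $U$.

(c)\quad Let $V$ be the space of even subsets of a $10$-set, modulo
complementation. The forms in $\Q$ are $x\mapsto|x|/2+|x\cap A|$, for $A$ an
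odd subset modulo complementation. So $S_{10}$ has orbits of lengths $10$,
$120$ and $126$ on $\Q$. The first and last of these partition $\V=\Q^+$.

The codes $\ga^X$ in (a) and (b) are strongly incidence-transitive by
\cite{BDIP}. So is the code in (c), because $S_9$ is transitive on the $126$
partitions of the $10$-set into two $5$-sets.
\end{example}

\begin{proposition}\label{mindist}
In Example~{\rm\ref{ex-sp}(b)}, the minimum distance is $2^{2n-4}-2^{n-3}$ if
$\ep=1$ and $\dim U=n\pm1$, and is $2^{2n-4}$ otherwise.
\end{proposition}

\begin{proof}
The type of $\vp$ on $U$ is $e_U(\vp)=|U|^{-1/2}\sum_{x\in U}(-1)^{\vp(x)}$.
By orthogonality of characters,
$\sum_{\vp\in\Q}e_Ue_W=4^n|U\cap W|(|U||W|)^{-1/2}$ for non-degenerate $U$
and $W$. Let $\ga,\ga'$ be codewords belonging to $U\ne W$, and put
$s=\dim U/(U\cap W)$ and $t=\dim(U\cap W^\perp)$. Since $e_Ve_W=e_{W^\perp}$,
\[
8\,d(\ga,\ga')=\sum_{\vp\in\Q}(1+\ep e_V)(1-e_Ue_W)
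=2^{2n}-2^{2n-s}+\ep(2^n-2^{n+t}).
\]
Here $t\le s\le\min\{\dim U,\dim U^\perp\}$. If $t=s$, then $U$ is the
orthogonal sum of $U\cap W$ and $U\cap W^\perp$, so $t$ is even. Thus $s=1$,
which always occurs, gives $t=0$ and distance $2^{2n-4}$. A smaller value
requires $\ep=1$ and $t\ge n-1$. The pairs $(s,t)=(n,n)$, $(n,n-1)$ and
$(n-1,n-1)$ then give $0$, $2^{2n-4}$ and $2^{2n-4}-2^{n-3}$. The last pair
requires $\dim U=n\pm1$, and is then realised by any $W$ containing or
contained in $U^\perp$.
\end{proof}

\subsection{Minimum distance at least $3$}

\begin{proposition}\label{sp3}
Let $L$ be the stabiliser in $X$ of the partition $\{\ga,\ov\ga\}$. If $L$ is
transitive on cross pairs, then $\ga$ is as in Example~{\rm\ref{ex-sp}}.
\end{proposition}

\begin{proof}
Let $D$ be the set of vectors $a$ such that $\{\vp,\vp+a\}$ is a cross pair
for some $\vp$, and let $Z$ be the set of all other non-zero vectors. Then $D$
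is an $L$-orbit. By \eqref{eq-t}, $t_a$ fixes $\ga$ if and only if $a\in Z$. So
$N=\la t_a:a\in Z\ra$ is contained in $X_\ga$ and normal in $L$. Since
$|L:X_\ga|\le2$, every $L$-orbit of odd length is an $X_\ga$-orbit.

\smallskip\noindent\emph{Case: $Z$ is empty.}\quad
Then $X_\ga$ has two orbits on $V$. Each $g\in X$ fixes either $0$ or
$|C_V(g)|$ points of the affine space $\Q$, so by the orbit-counting lemma
$X_\ga$ has at most two orbits on $\Q$. But it preserves $\ga$, $\ov\ga$ and
$\Q^{-\ep}$, a contradiction.

\smallskip\noindent\emph{Case: $Z$ spans a proper non-zero subspace $W$.}\quad
As $D$ is an orbit, $D=V\setminus W$. This set spans $V$, so every proper
$L$-invariant subspace lies in $W$. In particular $U=W^\perp$ is totally
isotropic, and each form restricts to a linear form on $U$. Two forms with the
same restriction differ by an element of $W$, so they do not make a cross pair.
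Moreover $X_\ga$ is transitive on the non-zero vectors of $V/W\cong U^*$. So
the forms with non-zero restriction all lie in the same part, and we have
Example~\ref{ex-sp}(a).

\smallskip\noindent\emph{Case: $Z$ spans $V$.}\quad
Join $a,b\in Z$ if $B(a,b)=1$. The components of this graph span the summands
of an orthogonal decomposition $V=V_1\perp\dots\perp V_m$, preserved by $L$.
Suppose that $m\ge2$. The number of non-zero components of a vector is $1$ on
$Z$ and is constant on $D$. So $m=2$, and $Z$ contains all non-zero vectors of
$V_1$ and $V_2$. Then $N=\Sp(V_1)\times\Sp(V_2)$, whose two orbits on $\V$ give
Example~\ref{ex-sp}(b).

Suppose that $m=1$. If $a$ and $b$ are joined, then $t_bt_a$ maps $a$ to $b$,
so $N$ is transitive on $Z$. A non-zero $N$-invariant subspace fails to be
orthogonal to some $a\in Z$, and then contains $a$. So $N$ is irreducible. By
McLaughlin's theorem~\cite{McL}, an irreducible subgroup of $\Sp(2n,2)$
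generated by transvections is $\Sp(2n,2)$, a group $\mathrm O(\vp)$, or
$S_{2n+1}$ or $S_{2n+2}$ on its fully deleted permutation module. The first two
have an orbit of length at least $v-1$ on $\V$, which is impossible.

So $N$ is a symmetric group of degree at least $7$, and has no outer
automorphisms. Its centraliser in $X$ fixes each vector of $Z$, so is trivial.
Hence $L=N$, and $N$ has just the two orbits $Z$ and $D$ on non-zero vectors.
Counting weights, $S_{2n+1}$ has $n$ such orbits and $S_{2n+2}$ has
$\lfloor(n+1)/2\rfloor$. As $S_8=\mathrm O^+(6,2)$ has been excluded, $n=4$ and
$N=S_{10}$. This is Example~\ref{ex-sp}(c).
\end{proof}

\subsection{Minimum distance $2$}
A \emph{regular two-graph} is described by a symmetric matrix $S$, with zero
diagonal and other entries $\pm1$, such that $S^2=(v-1)I+\rho S$. A triple
$\{x,y,z\}$ is \emph{coherent} if $S_{xy}S_{yz}S_{zx}=-1$. We may \emph{switch}
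at a point, that is, negate its row and column, without changing $\rho$ or the
coherent triples. The group $\Sp(2n,2)$ preserves a regular two-graph on
$\Q^\ep$ with $\rho=2-\ep2^{n-1}$, whose coherent triples are those spanning
an affine plane inside $\Q^\ep$. The groups $\mathrm{HS}$ and $\mathrm{Co}_3$
preserve regular two-graphs with $|\rho|=30$ and $50$; see \cite{Tay}. In all
these cases $\rho\ne0$ and $v\ge3|\rho|+10$, with equality only for $v=28$.

\begin{proposition}\label{sp2}
Suppose that $X$ is $\Sp(2n,2)$, $\mathrm{HS}$ or $\mathrm{Co}_3$, and that
$\de(\Ga)=2$. Then $v=28$, $k=4$ and $\ga$ is as in
Example~{\rm\ref{ex-sp}(a)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{half}, $k<v/2$. By Lemma~\ref{local} for coherent triples,
\begin{equation}\label{eq-theta}
\theta=S_{uw}\sum_{y\in\ga}S_{uy}S_{yw}
\end{equation}
is independent of the codeword $\ga$ and of its cross pair $\{u,w\}$. The
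corresponding sum over $\ov\ga$ is $\rho-\theta$. Take codewords
$\ga=\al+z_1+z_2$ and $\ga'=\al+z_3+z_4$ at distance $2$. Let
$\be=\ov{\ga\cup\ga'}$, and put $e_i(y)=S_{yz_i}$ for $y\in\al\cup\be$.
Comparing \eqref{eq-theta} for $\ga$ and $\ga'$ gives
\begin{equation}\label{eq-e}
e_1(u)e_1(w)+e_2(u)e_2(w)=e_3(u)e_3(w)+e_4(u)e_4(w)
\end{equation}
for $u\in\al$ and $w\in\be$. The product of these four terms is therefore $1$,
so $e_1e_2e_3e_4$ is constant on $\al\cup\be$. After switching,
$e_1=e_2e_3e_4=1$. Then $\al\cup\be$ splits into classes $C_1,\dots,C_4$, on
which $(e_2,e_3,e_4)$ has signs $+++$, $+--$, $-+-$, $--+$ respectively. By
\eqref{eq-e}, no pair $u\in\al$, $w\in\be$ has one point in each of $C_1$ and
$C_2$, or one in each of $C_3$ and $C_4$.

Adding \eqref{eq-theta} for the pairs $\{z_1,w\}$ and $\{z_2,w\}$ shows the
following.
\begin{itemize}
\item[$(*)$] If $e_1e_2$ takes a constant value $\eta$ on $\al$, and the value
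$-\eta$ at some $w\in\be$, then $\theta=-\eta S_{12}$.
\end{itemize}
If no class is empty, then $\{\al,\be\}=\{C_1\cup C_2,C_3\cup C_4\}$. Then
$(*)$ gives $\theta=-\eta S_{12}$, and its analogue for $\ov{\ga'}=\be+z_1+z_2$
gives $\rho-\theta=\eta S_{12}$. This contradicts $\rho\ne0$.

So some class is empty. Switching at two of $z_2,z_3,z_4$ if necessary, we may
assume that it is $C_1$. For $i\ne j$ put
\[
\sigma_{ij}=\sum_{y\in\al\cup\be}e_i(y)e_j(y)
=\rho S_{ij}-\sum_{l\ne i,j}S_{il}S_{lj},
\]
where, as in $(*)$, $S_{ij}$ means $S_{z_iz_j}$. Then
\[
0=4|C_1|=v-4+\sigma_{12}+\sigma_{13}+\sigma_{14}\ge v-3|\rho|-10.
\]
Hence $v=28$, $\rho=6$ and every $\sigma_{ij}$ is $-8$. So every $S_{ij}$ is
$-1$, and $|C_2|=|C_3|=|C_4|=8$. As $k<14$, we have $C_3\cup C_4\subseteq\be$
and $\al\subseteq C_2$. Now $(*)$ gives $\theta=1$, while \eqref{eq-theta} for
$\{z_1,z_3\}$ gives $\theta=|\al|-1$. So $k=4$.

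For $y\in\al$ the triple $\{y,z_1,z_2\}$ is coherent, so it spans a plane
inside $\V$. If this plane were not $\ga$, then by Lemma~\ref{local} each of
the $24$ points of $\ov\ga$ would be coplanar with one of the four triples in
$\ga$, which is impossible. So $\ga=\vp+U$ for a $2$-space $U$ on which $\vp$
vanishes, and $\ga$ consists of the four forms in $\Q^-$ vanishing on $U$.
\end{proof}

Theorem~\ref{thm-sp} follows from Lemma~\ref{basic}(a), Example~\ref{ex-sp},
and Propositions~\ref{sp3} and~\ref{sp2}.

\section{Sporadic groups}

\begin{proposition}\label{spor}
If $X$ is of Mathieu type, or is $\mathrm{HS}$ or $\mathrm{Co}_3$, then $\ga$
is as in one of Lines $11$--$17$ of Table~{\rm\ref{tbl}}.
\end{proposition}

\begin{proof}
For $\mathrm{HS}$ and $\mathrm{Co}_3$ we have $k<v/2$ and $\de(\Ga)\ge3$, by
Propositions~\ref{half} and~\ref{sp2}. These codes are classified in
\cite[Theorem 1]{NP}, and are those of Lines 16 and 17.

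Let $v=11$ or $12$. If $k<\lfloor v/2\rfloor$, then $\Ga$ or its derived design
is a $2$-$(11,3,1)$ design, or a $2$-$(11,4,\lambda)$ design with
$\lambda\le4$. The divisibility conditions exclude these. So
$k=\lfloor v/2\rfloor$. The blocks of the Witt design form a $G$-invariant set,
and a non-block is adjacent both to blocks and to non-blocks. So $\ga$ is a
block.

Let $v\in\{22,23,24\}$. By multiple transitivity $k\ge v-18$. Let $\mathcal C$
be the extended binary Golay code punctured at $24-v$ points; see
\cite[Chapter 10]{CS}. It contains $\V$ and has minimum weight $v-16$. The
minimum weight $e(\be)$ of the coset $\be+\mathcal C$ is $G$-invariant. It is
at most $4$, and at most $3$ unless $v=24$. Let $E$ be a leader of
$\ga+\mathcal C$, that is, a member of weight $e(\ga)$. If $e(\ga)>0$, some
cross pair has exactly one point in $E$, so every neighbour $\be$ has
$e(\be)=e(\ga)$.

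\smallskip\noindent\emph{Case: $e(\ga)=0$.}\quad
We have Lines 12--14, unless $(v,k)=(22,11)$. In that case $\de(\Ga)\ge3$, so
$11^2$ divides $|G|$, which is false.

\smallskip\noindent\emph{Case: $e(\ga)=1$ or $2$.}\quad
Choose a cross pair $\{u,w\}$ disjoint from $E$. If $|E|=2$, choose it so that
$E+u+w$ lies in no word of weight $6$; for given $u$ this excludes at most
three points $w$. Then $e(\ga-u+w)\ge3$, a contradiction.

\smallskip\noindent\emph{Case: $e(\ga)=3$ and $v=22$.}\quad
Let $Y$ be the word of weight $6$ containing $E$. The eight words of weight
$7$ containing $E$ meet $\ov Y$ in the rows and columns of a $4\times4$ grid.
A cross pair in a row or column would give a neighbour with $e=2$. So
$\ov Y\subseteq\ov\ga$. Then $\ga\subseteq Y$ and $e(\ga)\le2$, a
contradiction.

\smallskip\noindent\emph{Case: $e(\ga)=3$ and $v\ge23$.}\quad
Here $v\ne2k$, since $k$ is odd if $v=24$, and cosets of weight $3$ have unique
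leaders. No cross pair lies in $E$, so $E\subseteq\al$ for some
$\al\in\{\ga,\ov\ga\}$. Exchanging a point of $E$ for a point of $\ov\al$ gives
a set $\al-u+w$ containing its own coset leader. Hence all sets $\al-u+w$ have
this property. Fix $u\in\al\setminus E$. For each $w\in\ov\al$, the set $E+u+w$
and the leader for $\al-u+w$ together form a word of weight $8$, which meets
$\ov\al$ only in $w$. But only $v-19$ words of weight $8$ contain $E+u$, while
$|\ov\al|\ge v-18$, a contradiction.

\smallskip\noindent\emph{Case: $e(\ga)=4$.}\quad
The six leaders form a sextet, and none contains a cross pair. So $\ga$ is a
union of tetrads of the sextet. Their number is odd, as $\ga\notin\mathcal C$,
and we have Line 15.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-end}

By Theorem~\ref{twotr} and Propositions~\ref{aff}, \ref{line}, \ref{lin},
\ref{rank1}, \ref{sp3}, \ref{sp2} and~\ref{spor}, whenever $G^\V$ is primitive
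it is a $2$-transitive subgroup of a group $X$ with $(X,\ga)$ in
Table~\ref{tbl}. Those codes $\ga^X$ in the table with $v=2k$ are closed under
complementation, so $\Ga\subseteq\ga^X$.

Now take $G=\Aut(\Ga)$. If $G^\V$ is transitive, the classification follows
from the previous paragraph and Proposition~\ref{imprim}. If
$\Ga\subseteq\{\ga,\ov\ga\}$, as is automatic for $v=4$, then (a) or (b) holds.
By Proposition~\ref{intrans}, it remains to exclude the case where $v=2k\ge6$,
$G\not\le\Sym(\V)$, and $G^\V$ fixes a point $\infty$.

In this case $A=G\cap\Sym(\V)$ is the stabiliser in $G$ of the set of vertices
containing $\infty$. So the code $\Delta=\{\be-\infty:\infty\in\be\in\Ga\}$ in
$J(2k-1,k-1)$ is $A$-neighbour-transitive, and $|\Ga|=2|\Delta|$. As $H$ fixes
$\infty$, it is not transitive on cross pairs, so $c\ge2$. By
Lemma~\ref{basic}(b), only a proportion $2/k$ of the moves from a codeword
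involve $\infty$, so $\de(\Delta)=2$. Since $2k-1$ is odd and coprime to $k-1$,
Propositions~\ref{intrans} and~\ref{imprim} show that $A$ is primitive on
$\V-\infty$. So $\Delta$ is contained in a code of Table~\ref{tbl}.

The codes there with these parameters consist of the hyperplanes of a binary
projective space, the blocks of $S(4,5,11)$, or the Golay words of length $23$
and weight $11$. Only the Fano plane and $S(4,5,11)$ have minimum distance $2$.
Moreover $\Delta$ is the whole design. For the Fano plane this follows from
$2$-transitivity. For $S(4,5,11)$, the orbits of $\PSL(2,11)$ on blocks have
lengths $11$ and $55$; the first has minimum distance $3$, and the second is
excluded by Lemma~\ref{local} as its stabilisers have order $12$. So
$A=M_{11}$. Thus $|\Ga|=14$ or $132$, and $\de(\Ga)=2$ makes $\Ga$ the Steiner
system $S(3,4,8)$ or $S(5,6,12)$. Both have point-transitive automorphism
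groups, a contradiction.

The converse holds by \cite[Examples 6.5, 7.1, 7.3 and 8.1]{LP} for Lines 1, 3,
5 and 7, by Examples~\ref{ex-quad}, \ref{ex-512}, \ref{ex-hyp} and~\ref{ex-sp}
for Lines 2, 4, 6 and 8--10, and by \cite[Table 1]{NP} for Lines 11--17.\qed

\end{document}
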